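\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,22cm},centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\hW}{\widehat W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Michell structures for convex material laws]{Michell structures as a $\Gamma$-limit of optimal design problems with convex material laws}
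\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the optimal design of a body of vanishing volume in a Lipschitz domain of any dimension, for finitely many load cases and a convex complementary energy that may include stress constraints. We prove $\Gamma$-convergence, jointly in the stress and the distribution of material, to a functional of Michell type. This yields the $\Gamma$-limits for penalized and for exactly prescribed weight. For energies of power growth we allow an arbitrary compact clamped set. We obtain the $\Gamma$-convergence conjectured by Bouchitt\'e, with the correction that parts of the clamped set of zero capacity have to be discarded. We also find the necessary and sufficient condition on the rate at which the loads may concentrate.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the following question. A load is to be carried by a body that is made of a given material and lies in a design region $\Omega$. What do the best bodies look like when their volume tends to zero? Michell's theory of trusses of least weight \cite{Mic} suggests that they degenerate to networks of lower-dimensional members. We prove this in the sense of $\Gamma$-convergence, for convex material laws, in every dimension, and for any finite number of load cases.

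\medskip

In linear elasticity the link with Michell's problem was found formally by Allaire and Kohn \cite{AK}, building on Kohn and Strang \cite{KS}; see also \cite{All}, and \cite{BK} for several load cases. Olbermann \cite{O17} turned it into a $\Gamma$-convergence theorem for simply connected, piecewise $C^2$ planar domains, with the weight penalized by a Lagrange multiplier. His later paper \cite{O22} includes dimension three.

Bouchitt\'e \cite[Section 2]{Bou} conjectured a formula for the $\Gamma$-limit of the compliance as a function of the distribution of material, on a Lipschitz domain with a compact clamped set. Babadjian, Iurlano and Rindler \cite{BIR} proved the lower bound and the convergence of almost minimizers of prescribed volume, for the energy $\frac12|\cdot|^2$ in dimensions two and three. Andreakis, Iurlano and Rindler \cite{AIR} recently extended this to all Hooke laws and all dimensions. The main theorems of both papers concern a $C^2$ domain, one fixed $L^2$ traction and no clamping, and they provide recovery sequences for \emph{minimizers} of the limit problem. Full $\Gamma$-convergence, and the case of general integrands, are listed as open in \cite{BIR}. The lower bounds of \cite{BIR,AIR} rest on compensated compactness for quadratic forms. An $L^1$ form of Bouchitt\'e's related vanishing mass conjecture has been proved by Gennaioli and Rindler \cite{GR}; see also \cite{ANV}.

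\medskip

We go beyond these results in four directions.
\begin{itemize}
\item The energy is a convex function subject only to mild nondegeneracy conditions, and it may take the value $+\infty$. This covers nonlinear stress-strain laws, several load cases, and minimum weight design under the classical yield criteria (Theorems \ref{thm:main} and \ref{thm:soft}).
\item We construct recovery sequences for \emph{every} limit design, on any Lipschitz domain. They carry the load exactly and, for finite energies, have exactly the prescribed volume (Theorems \ref{thm:main} and \ref{thm:hard}).
\item For energies of power growth we identify the $\Gamma$-limit for an arbitrary compact clamped set (Theorem \ref{thm:hard}).
\item We show that the bound on the concentration of the loads imposed in \cite{O17} is necessary as well as sufficient (Theorem \ref{thm:loads}).
\end{itemize}

The use of the heat flow and of convex one-homogeneous barrier functions for lower bounds is due to \cite{GR}. As noted in \cite[Remark 3.4]{AIR}, the result of \cite{GR} does not directly apply to the design problem, because of the scaling and of the load. We treat the density of material as an additional unconstrained variable, and give a self-contained proof of the variant that we need. The upper bound uses the classical dilute laminates of \cite{KS,AK,BK}. The difficulty raised in \cite{BIR} is to correct the load on a thin structure, where the Korn constant is not under control. We make all corrections while the body is still solid, and perforate it afterwards.

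\medskip

Section \ref{sec:setting} contains the setting and the results, and Section \ref{sec:prelim} some tools. Compactness and the upper bound are proved in Section \ref{sec:upper}, the lower bound in Section \ref{sec:lower}. Section \ref{sec:weight} treats the weight constraint and the supports, and Section \ref{sec:loads} the loads. Two lemmas on symmetric gradients are proved in the appendix.

\subsection*{Notation}
Positive constants $c,C$ may change from line to line. We write $|A|$ for the Lebesgue measure and $1_A$ for the characteristic function of a set $A$, and $\|\cdot\|_p$ for the $L^p$ norm. The total variation of a measure is $\|\cdot\|$. Functions are identified with absolutely continuous measures, and $\wsto$ is weak * convergence in $\M(\Ob)=C(\Ob)'$. If $1<p<\infty$, then $q=p/(p-1)$.

\section{Setting and main results}\label{sec:setting}

Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded connected open set with Lipschitz boundary. There are $m\ge1$ load cases, so stresses take values in $V=(\R^{n\times n}_{\rm sym})^m$, with scalar product ``$:$''. Matrix operations, $\dv$, and the symmetric gradient $e(u)$ of $u:\R^n\to\R^{nm}$ act on each of the $m$ components. We call $u$ \emph{rigid} if $e(u)=0$, and a compactly supported distribution \emph{balanced} if it annihilates all rigid $u$. Functions and measures on $\Ob$ are extended by zero. Unless stated otherwise, $\dv$ is taken in all of $\R^n$, so that $-\dv\sigma=f$ includes the traction boundary condition. The wave cone is the closed cone
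\[
\Lambda=\{z\in V: z\xi=0\text{ for some }\xi\in\R^n\setminus\{0\}\}.
\]

\subsection{The optimal design problem}
The complementary energy $W:V\to[0,\infty]$ is assumed to satisfy:
\begin{itemize}
\item[(W1)] $W$ is convex, lower semicontinuous and finite near $0$, and $W(0)=0$.
\item[(W2)] Either (a) $|z|\le C(1+W(z))+\ell_0:z$ for some $\ell_0\in V$ and all $z$, or (b) $|z^D|^{p_0}\le C(1+W(z))$ for some $p_0\in(1,2]$ and all $z$, where $z^D$ is the trace-free part of $z$.
\end{itemize}
Condition (a) holds whenever $\{W=0\}$ contains no line. Condition (b) is meant for materials that are insensitive to pressure. We say that $W$ has \emph{$p$-growth} if $1<p<\infty$ and $c|z|^p-C\le W(z)\le C(1+|z|^p)$.

A body $\omega\subset\Omega$ of volume of order $\e$ is described by $\mu=\e^{-1}1_\omega$. It carries a load of order $\e$, and its stress is written $\e\sigma$. For $(\sigma,\mu)\in\M(\Ob;V)\times\M_+(\Ob)$ we put
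\[
\E_\e(\sigma,\mu)=\frac1\e\int_\omega W(\e\sigma)\dd x
\]
if $\mu=\e^{-1}1_\omega$ for a measurable $\omega\subset\Omega$ and $\sigma\in L^1(\Omega;V)$ vanishes outside $\omega$. Otherwise $\E_\e(\sigma,\mu)=+\infty$.

We call $\omega$ \emph{perforated} if it is obtained from $\Omega$ by removing finitely many disjoint closed balls contained in $\Omega$. Such a set is a connected Lipschitz domain with $\partial\Omega\subset\partial\omega$, as required in \cite{BIR,AIR}. Our lower bounds hold for all measurable sets, and our upper bounds use perforated ones.

\subsection{The Michell problem}
Let
\begin{gather*}
\K=\{(\ell,a)\in V\times\R:\ \ell:z+a\le W(z)\text{ for all }z\in\Lambda\},\\
\hW(\tau,t)=\sup_{(\ell,a)\in\K}(\ell:\tau+at),\qquad
\rho_W(\tau)=\sup_{(\ell,-1)\in\K}\ell:\tau .
\end{gather*}
Both functions are nonnegative, sublinear and lower semicontinuous, and $\hW(0,t)=0$ for $t\geq0$. The limit energy is
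\[
\E(\sigma,\mu)=\int_{\Ob}\hW\Big(\frac{\mathrm d\sigma}{\mathrm d\nu},\frac{\mathrm d\mu}{\mathrm d\nu}\Big)\dd\nu,
\]
where $\nu$ is any positive measure with $|\sigma|+\mu\ll\nu$. The integral $\int\rho_W(\sigma)$ is defined in the same way. Note that $\hW(\cdot,1)$ is the closed convex envelope of the function that equals $W$ on $\Lambda$ and $+\infty$ elsewhere. If $W$ is superlinear, then $\E(\sigma,\mu)=\int\hW(\mathrm d\sigma/\mathrm d\mu,1)\dd\mu$ for $\sigma\ll\mu$, and $\E=+\infty$ otherwise. For $m=1$ and $W=j^*$, the function $\hW(\cdot,1)$ is the integrand $\bar j^*$ of \cite{Bou,BIR,AIR}.

\subsection{Loads}
A \emph{load} is a distribution $f=-\dv s$ with $s\in L^1(\Omega;V)$, and $s$ is called a \emph{lift} of $f$. We put
\[
\|f\|_{(p)}=\inf\{\|s\|_p: s\text{ is a lift of }f\},\qquad
\Phi(t)=\sup_{|z|\le t}(W(z)-1)_+ .
\]
The function $\Phi$ is convex, nondecreasing, lower semicontinuous and zero near $0$, and $W\le1+\Phi(|\cdot|)$. We say that loads $f_\e,f$ satisfy (L) if they have lifts $s_\e,s$ such that, as $\e\to0$,
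\begin{itemize}
\item[(L1)] $s_\e\to s$ in $L^1(\Omega;V)$,
\item[(L2)] $\e^{-1}\int_\Omega\Phi(t\e|s_\e|)\dd x\to0$ for every $t>0$,
\item[(L3)] $|\supp f_\e|=o(\e)$.
\end{itemize}
A fixed load $f_\e=f$ satisfies (L) as soon as $|\supp f|=0$ and $\int\Phi(t_0|s|)\dd x<\infty$ for some lift $s$ and some $t_0>0$. Indeed, the integrand in (L2), divided by $\e$, tends to zero pointwise and is at most $(t/t_0)\Phi(t_0|s|)$ for small $\e$.

For a balanced traction $g$ on $\partial\Omega$, Korn's inequality shows that $\|g\|_{(2)}$ is equivalent to $\|g\|_{H^{-1/2}(\partial\Omega)}$. If $g$ is bounded, it has a bounded lift, by the $L^1$ trace inequality for $e(u)$ \cite{Bab} and the Hahn--Banach theorem. It then satisfies (L) for every $W$.

\subsection{Gamma convergence}

\begin{theorem}\label{thm:main}
Assume {\rm(W1), (W2)} and {\rm(L)}.
\begin{itemize}
\item[(i)] \emph{Compactness:} If $-\dv\sigma_\e=f_\e$ and $\E_\e(\sigma_\e,\mu_\e)+\|\mu_\e\|\le C$, then $\sigma_\e$ is bounded in $L^1$ as $\e\to0$. Hence a subsequence of $(\sigma_\e,\mu_\e)$ converges weakly *.
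\item[(ii)] \emph{Lower bound:} If $-\dv\sigma_\e=f_\e$ and $(\sigma_\e,\mu_\e)\wsto(\sigma,\mu)$, then $-\dv\sigma=f$ and
\[
\liminf_{\e\to0}\E_\e(\sigma_\e,\mu_\e)\ge\E(\sigma,\mu).
\]
This part only requires {\rm(W1)} and {\rm(L1)}.
\item[(iii)] \emph{Upper bound:} If $-\dv\sigma=f$ and $\E(\sigma,\mu)<\infty$, then there are perforated sets $\omega_\e$ and stresses $\sigma_\e$ with $-\dv\sigma_\e=f_\e$ such that, with $\mu_\e=\e^{-1}1_{\omega_\e}$,
\[
(\sigma_\e,\mu_\e)\wsto(\sigma,\mu),\qquad\E_\e(\sigma_\e,\mu_\e)\to\E(\sigma,\mu).
\]
\end{itemize}
\end{theorem}

For the problem with penalized weight we define, on $\M(\Ob;V)$,
\[
\G_\e(\sigma)=\frac1\e\int_{\{\sigma\ne0\}}\big(1+W(\e\sigma)\big)\dd x,\qquad
\G(\sigma)=\int_{\Ob}\rho_W(\sigma).
\]
Here $\G_\e(\sigma)=+\infty$ unless $\sigma$ is a lift of $f_\e$, and $\G(\sigma)=+\infty$ unless $-\dv\sigma=f$.

\begin{theorem}\label{thm:soft}
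Assume {\rm(W1), (W2)} and {\rm(L)}. Then $\G_\e$ $\Gamma$-converges to $\G$ with respect to weak * convergence, and sequences with $\G_\e(\sigma_\e)\le C$ are bounded in $L^1$.
\end{theorem}

Next, let the body be clamped on a compact set $\Sigma\subset\Ob$. The rescaled compliances are
\begin{align*}
\cC_\e^\Sigma(\mu)&=\inf\{\E_\e(\sigma,\mu):-\dv\sigma=f_\e\text{ in }\R^n\setminus\Sigma\},\\
\cC^\Sigma(\mu)&=\inf\{\E(\sigma,\mu):-\dv\sigma=f\text{ in }\R^n\setminus\Sigma\}.
\end{align*}
If $W$ has $p$-growth, let $\Sigma^*$ be the compact set of those $x$ for which $\Sigma\cap\overline{B_\varrho(x)}$ has positive $W^{1,q}$-capacity for every $\varrho>0$. We put $\emptyset^*=\emptyset$ for any $W$.

\begin{theorem}\label{thm:hard}
Assume {\rm(W1), (W2)} and {\rm(L)}. Suppose that $W$ is finite and $\Sigma=\emptyset$, or that $W$ has $p$-growth and $\Sigma\subset\Ob$ is any compact set. Then $\cC_\e^\Sigma$ $\Gamma$-converges to $\cC^{\Sigma^*}$ on $\M_+(\Ob)$. For every $\mu\ne0$ there is a recovery sequence of perforated sets with $|\omega_\e|=\e\|\mu\|$.
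\end{theorem}

In particular, $\Gamma$-convergence also holds on the set of probability measures, that is, under the constraint $|\omega|=\e$. Our last result shows that (L2) is optimal.

\begin{theorem}\label{thm:loads}
Let $W$ satisfy {\rm(W1)} and have $p$-growth. Let $f_\e,f$ be loads with $\|f_\e-f\|_{(1)}\to0$ and $|\supp f_\e|=o(\e)$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $\e^{1-1/p}\|f_\e\|_{(p)}\to0$;
\item[(b)] {\rm(L)} holds;
\item[(c)] $\G_\e$ $\Gamma$-converges to $\G$;
\item[(d)] $\inf\G_\e\to\min\G$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:main}
(i) Let $n=2$, $m=1$, $W=|\cdot|^2$ and $\e=\lambda^{-1/2}$. Then $\G_\e$ is the functional of \cite{O17}, and $\rho_W(\tau)=2(|\tau_1|+|\tau_2|)$ in terms of the eigenvalues of $\tau$. Norm convergence in the space $X$ of \cite{O17} gives Airy potentials that converge in $W^{2,1}$, hence convergence in $\|\cdot\|_{(1)}$. Condition (a) is the assumption $\lambda^{-1/4}\|g_\lambda\|_{H^{-1/2}}\to0$ made there. By Lemma \ref{lem:lift} below, all balanced systems of point forces are admissible limit loads, including tangential ones.

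\smallskip
(ii) The arXiv version of \cite{O17} asks only for weak convergence of the loads. This does not suffice for the upper bound. On the unit disc, take the Airy data $u_\lambda=0$, $\partial_nu_\lambda=\sin(k_\lambda\vartheta)$ on $\partial\Omega$, with integers $k_\lambda\to\infty$ slowly. These data tend to zero weakly. But $\int_\Omega\nabla u_\lambda=0$, so the Poincar\'e and trace inequalities give $\|\nabla^2u_\lambda\|_1\ge c$, and the energies do not tend to zero.

\smallskip
(iii) Let $W=0$ on a closed convex neighborhood $K$ of $0$, and $W=+\infty$ elsewhere. Minimizing $\G_\e$ is then the problem of least weight under the stress constraint $\e\sigma\in K$, and $\rho_W$ is the gauge of the closed convex hull of $K\cap\Lambda$. The criteria of Rankine, Mohr--Coulomb and Drucker--Prager satisfy (W2)(a). Those of Tresca and von Mises satisfy (W2)(b). For $n=2$, $m=1$ and isotropic $K$ with uniaxial strengths $k_\pm$, one obtains Michell's original weight $\rho_W(\tau)=\sum_i(\tau_i^+/k_++\tau_i^-/k_-)$.

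\smallskip
(iv) For $m=1$ and quadratic $W$, the conjecture in \cite{Bou} says, in its stress formulation, that $\cC_\e^\Sigma$ $\Gamma$-converges to $\cC^\Sigma$. Theorem \ref{thm:hard} proves this when $\Sigma=\Sigma^*$, for example when $\Sigma$ is the closure of an open part of $\partial\Omega$. It also gives the correct limit when $\Sigma\neq\Sigma^*$. Some condition on the load is unavoidable: a fixed point force, or a fixed body force, acting away from $\Sigma$ makes the compliance infinite for all small bodies. Unbalanced loads are covered by Remark \ref{rem:unbalanced}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Korn inequalities and lifts}
We use Korn's inequality $\inf_R\|u-R\|_{W^{1,q}(\Omega)}\le C\|e(u)\|_{L^q(\Omega)}$, where $1<q<\infty$ and $R$ ranges over the rigid maps. By the Hahn--Banach theorem,
\begin{equation}\label{eq:dual}
\|f\|_{(p)}=\sup\{\langle f,u\rangle:u\text{ smooth},\ \|e(u)\|_{L^q(\Omega)}\le1\},\qquad1<p<\infty.
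\end{equation}
The following pointwise form of Korn's inequality goes back to Reshetnyak \cite{Res}. A proof is given in the appendix.

\begin{lemma}\label{lem:korn}
Let $D\subset\R^n$ be a bounded connected Lipschitz open set. For all smooth $u$, all $x\in\overline D$ and all $\varrho>0$ there is a rigid $R$ with
\[
|u(y)-R(y)|\le C\int_{D\cap B_{C\varrho}(x)}|y-y'|^{1-n}|e(u)(y')|\dd y'\qquad\text{for }y\in\overline D\cap B_\varrho(x).
\]
The constant depends only on $D$ and $m$, and is invariant under translations and dilations of $D$.
\end{lemma}

Let $\varpi(t)=t(1+\log_+(1/t))$, and let $[u]$ be the supremum of $|u(x)-u(y)|/\varpi(|x-y|)$ over $x\ne y$ in $\Ob$.

\begin{lemma}\label{lem:lift}
\begin{itemize}
\item[(i)] If $D$ is as above and $g$ is a balanced measure on $\overline D$, then $g=-\dv r$ for some $r\in L^1(D;V)$ with $|r(y)|\le C\int|x-y|^{1-n}\dd|g|(x)$.
\item[(ii)] If $g_k\wsto g$ are balanced measures on $\Ob$, then $\|g_k-g\|_{(1)}\to0$.
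\item[(iii)] For smooth $u$ there is a rigid $R$ with $\|u-R\|_{L^\infty(\Omega)}+[u-R]\le C\|e(u)\|_{L^\infty(\Omega)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $I(y)=\int|x-y|^{1-n}\dd|g|(x)$. Lemma \ref{lem:korn} with $\varrho>\diam D$ gives $|\langle g,u\rangle|\le C\int_DI|e(u)|\dd y$. Apply the Hahn--Banach theorem in $L^1(D,I\dd y)$.

(ii) Take $q>n$. Use \eqref{eq:dual}, Korn's inequality, and the compactness of the embedding $W^{1,q}(\Omega)\subset C(\Ob)$.

(iii) Let $\|e(u)\|_{L^\infty(\Omega)}=1$. After subtracting the rigid map given by Lemma \ref{lem:korn} for a large radius, we have $|u|\le C$ on $\Ob$. Fix $x$, and let $R_\varrho$ be the rigid map for the radius $\varrho\le C$. Then $|u-R_\varrho|\le C\varrho$ on $\Ob\cap B_\varrho(x)$, and this set contains a ball of radius $c\varrho$. Hence $|\nabla R_\varrho-\nabla R_{2\varrho}|\le C$, and so $|\nabla R_\varrho|\le C\varpi(\varrho)/\varrho$. Now take $\varrho=2|x-y|$.
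\end{proof}

\subsection{Smoothing of measures}
Related constructions appear in \cite{O17,BIR}.

\begin{lemma}\label{lem:smooth}
For small $\delta>0$ there are positive, mass preserving linear maps $S_\delta:\M(\Ob)\to C_c^\infty(\Omega)$, acting componentwise on vector measures, with the following properties as $\delta\to0$.
\begin{itemize}
\item[(i)] $S_\delta\nu\wsto\nu$ for every $\nu$, and $S_\delta s\to s$ in $L^1$ for $s\in L^1(\Omega)$.
\item[(ii)] If $\zeta\in\M(\Ob;V)$ and $\dv\zeta=0$, then there are $\zeta_\delta\in L^\infty(\Omega;V)$ with $\dv\zeta_\delta=0$ and $\|\zeta_\delta-S_\delta\zeta\|_1\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Gluing the inward directions of finitely many Lipschitz charts by a partition of unity, we obtain $b\in C_c^\infty(\R^n;\R^n)$ such that $T=\mathrm{id}+\delta b$ maps $\Ob$ into $\Omega$ for small $\delta>0$. Let $\varphi$ be a standard mollifier of radius less than $\delta$ and less than $\dist(T(\Ob),\partial\Omega)$. Put $S_\delta\nu=\varphi*T_\#\nu$. The first claim in (i) is clear. The second holds for $s\in C_c(\Omega)$, hence in general by density.

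For (ii) we may assume $m=1$. Put $\zeta'=T_\#(\nabla T\,\zeta\,\nabla T^\top)$, so that $\|\zeta'-T_\#\zeta\|\le C\delta$. Testing $\dv\zeta=0$ with $\nabla T^\top(u\circ T)$ gives
\[
\int\nabla u:\mathrm d\zeta'=-\delta\sum_i\int(u_i\circ T)\,\nabla^2b_i:\mathrm d\zeta .
\]
Hence $g=\dv(\varphi*\zeta')\in C_c^\infty(\Omega)$ is balanced and $\|g\|_1\le C\delta$. The field $r$ from Lemma \ref{lem:lift}(i) is bounded, and $\|r\|_1\le C\delta$. Take $\zeta_\delta=\varphi*\zeta'+r$.
\end{proof}

\subsection{The limit integrand}
Let $\Lambda_0$ be the intersection of $\Lambda$ with the interior of $\{W<\infty\}$. By (W1), $W(tz)\le W(z)$ for $0\le t\le1$. Moreover $tz\in\Lambda_0$ if $z\in\Lambda$, $W(z)<\infty$ and $0\le t<1$.

The elements of $V$ with a single nonzero component, of the form $v\otimes v$, lie in $\Lambda$ and span $V$. Choose a basis of small such elements, and add their negatives. This gives $y_1,\dots,y_J\in\Lambda_0$ and Lipschitz functions $b_j$ with
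\begin{equation}\label{eq:span}
\tau=\sum_jb_j(\tau)y_j,\qquad0\le b_j(\tau)\le C|\tau|\qquad\text{for all }\tau\in V.
\end{equation}
Since $\hW$ is sublinear and $\hW(z,1)\le W(z)$ on $\Lambda$, it follows from \eqref{eq:span} that $\hW$ is finite, hence continuous, on $V\times(0,\infty)$ if $W$ is finite.

\begin{lemma}\label{lem:decomp}
If $\E(\sigma,\mu)<\infty$ and $\eta>0$, there are finitely many $z_i\in\Lambda_0$ and $\alpha_i\in\M_+(\Ob)$ with
\[
\Big\|\sigma-\sum_iz_i\alpha_i\Big\|+\Big\|\mu-\sum_i\alpha_i\Big\|<\eta,\qquad\sum_iW(z_i)\|\alpha_i\|<\E(\sigma,\mu)+\eta .
\]
\end{lemma}

\begin{proof}
Let $Y\subset V\times\R\times\R$ be the convex cone generated by $(0,0,1)$ and the points $(z,1,W(z))$, $z\in\Lambda_0$. We claim that $\overline Y$ contains the epigraph of $\hW$. Suppose that the linear form $(\ell,a,-b)$ is nonpositive on $Y$. Then $b\ge0$, and $\ell:z+a\le bW(z)$ for all $z\in\Lambda$ with $W(z)<\infty$. Hence $(\ell,a)/b'\in\K$ for all $b'>b$, so the form is nonpositive on the epigraph. The claim follows by separation.

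Let $\nu=|\sigma|+\mu$ and $(\sigma,\mu)=(\tau,t)\nu$. The map $(\tau,t,\hW(\tau,t))$ is $\nu$-integrable with values in $\overline Y$. Approximate it in $L^1(\nu)$ by a simple function with values in $Y$.
\end{proof}

\section{Proof of compactness and upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Write $\mu_\e=\e^{-1}1_{\omega_\e}$, so that $|\omega_\e|\le C\e$. A compactly supported divergence-free field has integral zero, as one sees by testing with linear maps. Thus $\int\sigma_\e=\int s_\e$. Under (W2)(a) we obtain
\[
\|\sigma_\e\|_1\le C\big(\|\mu_\e\|+\E_\e(\sigma_\e,\mu_\e)\big)+\ell_0:\int s_\e\dd x\le C.
\]

Under (W2)(b) we have $t^{p_0}\le C(t+\Phi(t))$. Hence (L1), (L2) and the energy bound give $\|s_\e\|_{p_0}+\|\sigma_\e^D\|_{p_0}\le C\e^{1/p_0-1}$. The Fourier transform of $\zeta=\sigma_\e-s_\e$ satisfies $\hat\zeta(\xi)\xi=0$, so that $\frac1n\operatorname{tr}\hat\zeta=-|\xi|^{-2}\xi\cdot\hat\zeta^D\xi$. By the boundedness of the Riesz transforms, $\|\zeta\|_{p_0}\le C\|\zeta^D\|_{p_0}$. Therefore $\|\sigma_\e\|_1\le|\omega_\e|^{1-1/p_0}\|\sigma_\e\|_{p_0}\le C$.
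\end{proof}

For the upper bound we first perforate a constant stress.

\begin{lemma}\label{lem:lam}
Let $z_1,\dots,z_N\in\Lambda$, $\theta_i\in[0,1]$, $\tau=\sum_i\theta_iz_i$ and $\eta>0$, and let $P$ be an open ball. There are $\zeta\in L^\infty(P;V)$ and a partition $P=H\cup E_1\cup\dots\cup E_N$ such that:
\begin{itemize}
\item[(i)] $\zeta-\tau$ is divergence-free and compactly supported in $P$;
\item[(ii)] $H$ is a finite union of disjoint closed balls, and $\zeta=0$ on $H$;
\item[(iii)] $|E_i|\le(\theta_i+\eta)|P|$, and $\dist(\zeta,[0,z_i])\le\eta+\sum_j\theta_j|z_j|$ on $E_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z\xi=0$ with $|\xi|=1$. For scalar $\phi\in W^{2,\infty}(\R^n)$ define, in each component,
\[
w[\phi]=(\partial_\xi^2\phi)\,z-(z\nabla\partial_\xi\phi)\otimes\xi-\xi\otimes(z\nabla\partial_\xi\phi)+(z:\nabla^2\phi)\,\xi\otimes\xi .
\]
This field is symmetric and divergence-free. It is a linear function of $\nabla^2\phi$, and it equals $z$ where $\nabla^2\phi=\xi\otimes\xi$.

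Put $\tau_i=\sum_{j>i}\theta_jz_j$, and start with $\zeta=\tau_0$ on $P_0=P$. Suppose that $\zeta=\tau_{i-1}$ on an open set $P_{i-1}$. Let $\beta\in W^{2,\infty}(\R)$ be $1$-periodic with $\beta''=1_{(0,\theta_i)}-\theta_i$ on $(0,1)$. Let $\chi\in C_c^\infty(P_{i-1};[0,1])$ equal $1$ on an open set $P'$ with $|P_{i-1}\setminus P'|<\eta|P|/4$. We add $w[k^{-2}\chi(x)\beta(kx\cdot\xi)]$ to $\zeta$, taking $z=z_i$ and a corresponding $\xi$. On $P_{i-1}$ the new field is
\[
\tau_i+\big(\theta_i+\chi\,\beta''(kx\cdot\xi)\big)z_i+O(1/k).
\]
The bracket lies in $[0,1]$, and the error term vanishes on $P'$. So $\zeta=\tau_i$ on the open set $P_i=\{x\in P':kx\cdot\xi\in(\theta_i,1)+\mathbb Z\}$. For large $k$, the set $E_i=P_{i-1}\setminus P_i$ satisfies (iii) with $\eta/2$.

Finally $\zeta=0$ on $P_N$. Choose $H\subset P_N$ with $|P_N\setminus H|<\eta|P|/2$, and add $P_N\setminus H$ to $E_N$.
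\end{proof}

The next proposition perforates a stress that is merely integrable, without changing its divergence.

\begin{proposition}\label{prop:perf}
Let $z_1,\dots,z_N\in\Lambda_0$, and let $a_{i,\e}\ge0$ converge to $a_i$ in $L^1(\Omega)$. Suppose that $\tilde\sigma_\e=\sum_ia_{i,\e}z_i$ is a lift of $f_\e$ that satisfies {\rm(L2)}, and that {\rm(L3)} holds. Then there are perforated sets $\omega_\e$ and lifts $\sigma_\e$ of $f_\e$ such that, with $\mu_\e=\e^{-1}1_{\omega_\e}$,
\[
(\sigma_\e,\mu_\e)\wsto\sum_ia_i\,(z_i,1),\qquad\limsup_{\e\to0}\E_\e(\sigma_\e,\mu_\e)\le\sum_iW(z_i)\|a_i\|_1 .
\]
\end{proposition}

\begin{proof}
Let $a_\e=\sum_ia_{i,\e}$. By equiintegrability, $|\{\e a_\e>\kappa\}|=o(\e)$ for each $\kappa>0$. So there are $\kappa_\e\to0$ such that
\[
G_\e=\{x\in\Omega\setminus\supp f_\e:\e a_\e(x)\le\kappa_\e\}\qquad\text{satisfies}\qquad|\Omega\setminus G_\e|=o(\e).
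\]
Fix a small $\e$. Let $x_0\in G_\e$ be a Lebesgue point of all $a_{i,\e}$, and let $B=B_\varrho(x_0)\Subset\Omega\setminus\supp f_\e$. Let $B'$ be the concentric ball with $|B'|=(1-\e^2)|B|$, and put $A=B\setminus\overline{B'}$.

\emph{Step 1: Making the stress constant on $B'$.}
Take $\chi\in C_c^\infty(B;[0,1])$ with $\chi=1$ near $\overline{B'}$ and $|\nabla\chi|\le C_\e/\varrho$. Put $d=\tilde\sigma_\e-\tilde\sigma_\e(x_0)$. Then $g=\dv(\chi d)=d\nabla\chi$ is balanced and supported in $A$. Let $r$ be given by Lemma \ref{lem:lift}(i) with $D=A$. The field
\[
\sigma'=\tilde\sigma_\e-\chi d-r
\]
has the same divergence as $\tilde\sigma_\e$. It equals $\tilde\sigma_\e$ outside $B$, and $\tilde\sigma_\e(x_0)$ on $B'$. With $C_\e$ independent of $\varrho$, we have
\[
|r(y)|\le\frac{C_\e}{\varrho}\int_B|x-y|^{1-n}|d(x)|\dd x.
\]
Let $k(x)=C_\e\varrho^{-1}|x|^{1-n}1_{\{|x|<c_\e\varrho\}}$, where $c_\e$ is chosen so that $\int k=1$. Then $c_\e$ does not depend on $\varrho$, and
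\[
|r|\le k*(1_B|d|)+C_\e c_\e^{1-n}\varrho^{-n}\int_B|d|\dd x.
\]
The last term is at most $1$ for small $\varrho$, since $x_0$ is a Lebesgue point. On $A$ we then have
\[
|\sigma'|\le|\tilde\sigma_\e|+k*(1_B|\tilde\sigma_\e|)+\big(2|\tilde\sigma_\e(x_0)|+1\big).
\]
Recall that $\e|\tilde\sigma_\e(x_0)|\le C\kappa_\e$ and that $\Phi$ vanishes near $0$. Convexity and Jensen's inequality therefore give
\begin{equation}\label{eq:shell}
\int_A\Phi(\e|\sigma'|)\dd x\le\int_B\Phi(3\e|\tilde\sigma_\e|)\dd x .
\end{equation}

\emph{Step 2: Making holes.}
Apply Lemma \ref{lem:lam} in $B'$ with $\theta_i=\e a_{i,\e}(x_0)$ and $\eta=\e^2$, and replace $\sigma'$ on $B'$ by $\zeta/\e$. Shrink the balls of $H$ until $|B'\setminus H|=(\e a_\e(x_0)+N\e^2)|B'|$. The material added in this way carries no stress. The function $W$ is uniformly continuous near the segment $[0,z_i]$. Hence
\begin{equation}\label{eq:core}
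\frac1\e\int_{B'}W(\zeta)\dd x\le\sum_i\big(W(z_i)+o(1)\big)\big(a_{i,\e}(x_0)+\e\big)|B'|,
\end{equation}
where $o(1)\to0$ as $\e\to0$, uniformly in $B$.

\emph{Step 3: Covering.}
We also require $\varrho\le\e$ and $\int_B|a_{i,\e}-a_{i,\e}(x_0)|\dd x\le\e|B|$ for all $i$. By Vitali's theorem, finitely many such balls with disjoint closures cover $G_\e$ up to measure $\e^2$. We carry out Steps 1 and 2 in each of them, call the resulting stress $\sigma_\e$, and let $\omega_\e$ be $\Omega$ minus all holes.

The set $\Omega\setminus\bigcup B'$ has measure $o(\e)$. By \eqref{eq:shell}, (L2) and $W\le1+\Phi(|\cdot|)$, it contributes $o(1)$ to $\E_\e(\sigma_\e,\mu_\e)$. Summing \eqref{eq:core} over the balls gives the energy bound.

For each ball, $|\mu_\e(B)-\int_Ba_\e|\le C\e|B|$. Outside the balls, both $\mu_\e$ and $a_\e$ have mass $o(1)$. Since the radii tend to zero, $\mu_\e\wsto\sum_ia_i$. Finally, $\sigma_\e-\tilde\sigma_\e$ vanishes outside the balls and has integral zero on each of them. It is bounded in $L^1$ by Theorem \ref{thm:main}(i), so it tends to zero weakly *.
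\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Fix $\eta\in(0,1)$ and take $z_i,\alpha_i$ from Lemma \ref{lem:decomp}. Apply Lemma \ref{lem:smooth} to $\zeta=\sigma-s$. For fixed $\delta$, the field $\tilde\sigma_\e=s_\e+\zeta_\delta$ is a lift of $f_\e$. It satisfies (L2), because $\zeta_\delta$ is bounded and $\Phi$ is convex and zero near $0$. Write
\[
\tilde\sigma_\e=\sum_iz_iS_\delta\alpha_i+r_\e=\sum_iz_iS_\delta\alpha_i+\sum_jb_j(r_\e)y_j,
\]
using \eqref{eq:span}. As $\e\to0$, $r_\e$ converges in $L^1$ to
\[
r=(s-S_\delta s)+(\zeta_\delta-S_\delta\zeta)+S_\delta\Big(\sigma-\sum_iz_i\alpha_i\Big),
\]
and $\|r\|_1\le2\eta$ for small $\delta$. Proposition \ref{prop:perf} gives perforated designs for the loads $f_\e$ with $\limsup\E_\e\le\E(\sigma,\mu)+C\eta$. They converge weakly * to
\[
\Big(s+\zeta_\delta,\ \sum_iS_\delta\alpha_i+\sum_jb_j(r)\Big).
\]
For small $\delta$, this pair is within $C\eta$ of $(\sigma,\mu)$ in the norm dual to the Lipschitz functions on $\Ob$. The constant $C$ does not depend on $\eta$.

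We now let $\eta=\eta(\e)\to0$ slowly. The diagonal family converges to $(\sigma,\mu)$ in this dual norm, and $\limsup\E_\e\le\E(\sigma,\mu)$. It is bounded in total variation by part (i), so it converges weakly *. The convergence of the energies follows from part (ii), which we prove next.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Let $P_t$ be the heat semigroup on $\R^n$, and let
\[
Z=\{z=(\tau,a)\in V\times[0,\infty):|z|\le1\}.
\]
The following lemma is a Jensen inequality for a function that is not convex.

\begin{lemma}\label{lem:heat}
Let $\delta>0$, and let $F\in C^\infty(V\times\R)$ satisfy $\nabla^2F\ge2\delta\,\mathrm{Id}$ on $Z$ and $F\ge\delta$ on $Z\cap(\Lambda\times\R)$. There is $\alpha\in(0,1)$ with the following property. For $L>0$ put
\[
h_L(\theta)=\frac{\theta^\alpha}{\theta^\alpha+L^\alpha},\qquad H_L(U,\theta)=\theta\,h_L(\theta)\,F(U/\theta).
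\]
If $U=(\zeta,a)\in L^1(\R^n;V\times[0,\infty))$ with $\dv\zeta=0$, and $\theta=1+|U|$, then
\[
H_L(P_TU,P_T\theta)\le P_T\big[H_L(U,\theta)\big]\qquad\text{on $\R^n$, for all }T>0.
\]
\end{lemma}

\begin{proof}
Let $M$ bound $|F|$ and $|\nabla F|$ on $Z$. If $z=(\tau,a)\in Z$ and $\tau w=0$ for a unit vector $w$, then $F(z)\ge\delta$. By compactness there is $K>0$ with
\begin{equation}\label{eq:cone}
F(z)|w|^2+K|\tau w|^2\ge\tfrac\delta2|w|^2\qquad\text{for all }z=(\tau,a)\in Z,\ w\in\R^n.
\end{equation}
For $t>0$ put $\vartheta=P_t\theta\ge1$, $z=(\tau,a')=P_tU/\vartheta\in Z$, and $w=\nabla\vartheta/\vartheta$. From $\dv(\vartheta\tau)=0$ we get $\tau w=-\dv\tau$. Thus $|\tau w|^2\le n|\nabla z|^2$, and \eqref{eq:cone} gives
\begin{equation}\label{eq:key}
F(z)|w|^2\ge\tfrac\delta2|w|^2-Kn|\nabla z|^2 .
\end{equation}

Write $h=h_L(\vartheta)$ and $k=h(1-h)\le h$. Then $\vartheta h'=\alpha k$ and $\vartheta(\vartheta h)''=\alpha k(1+\alpha(1-2h))$. The chain rule gives $(\partial_t-\Delta)H_L(P_tU,P_t\theta)=-\vartheta Q$, where
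\[
Q=h\sum_i\nabla^2F(z)[\partial_iz,\partial_iz]+2\alpha k\sum_iw_i\,\nabla F(z)\cdot\partial_iz+\alpha k\big(1+\alpha(1-2h)\big)F(z)|w|^2 .
\]
We use \eqref{eq:key} and $2\alpha M|\nabla z||w|\le\delta|\nabla z|^2+\alpha^2M^2\delta^{-1}|w|^2$, and obtain
\[
Q\ge k\Big[(\delta-\alpha Kn)|\nabla z|^2+\alpha\Big(\frac\delta2-\alpha M-\frac{\alpha M^2}\delta\Big)|w|^2\Big].
\]
This is nonnegative if $\alpha$ is small, independently of $L$.

For $t$ bounded away from $0$, all functions involved have bounded derivatives. Hence $t\mapsto P_{T-t}[H_L(P_tU,P_t\theta)]$ is nonincreasing on $(0,T]$. The function $H_L$ is Lipschitz on the convex cone $\{|U|\le\theta\}$, and $(P_tU-U,P_t\theta-\theta)\to0$ in $L^1(\R^n)$ as $t\to0$. The claim follows.
\end{proof}

The next statement is a variant of \cite[Proposition 3.1]{GR} that includes the density of material and the load.

\begin{proposition}\label{prop:barrier}
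Let $\mu_\e=\e^{-1}1_{\omega_\e}$, let $\sigma_\e$ vanish outside $\omega_\e$, and let both be bounded in $L^1(\Omega)$. Suppose that $\dv(\sigma_\e-s_\e)=0$, where $s_\e\to s$ in $L^1(\Omega;V)$. Let $\Psi:V\times\R\to\R$ be sublinear, with $\Psi\ge0$ on $\Lambda\times[0,\infty)$. If $\Psi(\sigma_\e,\mu_\e)\wsto\gamma$, then $\gamma\ge0$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. Mollifying $\Psi$ at a small scale with an even kernel and adding $\delta(1+|z|^2)$, we obtain $F$ as in Lemma \ref{lem:heat} with $F\le\Psi+3\delta$ on $Z$. Let $M=\max_Z|F|$ and $g_L(\theta)=\theta h_L(\theta)$. The function $g_L$ is increasing and Lipschitz, and $|H_L(U,\theta)|\le Mg_L(\theta)$.

We apply the lemma to $U_\e=(\sigma_\e-s_\e,\mu_\e)$ and $\theta_\e=1+|U_\e|$. Note that $P_T\theta_\e\le C_T$, with $C_T$ independent of $\e,L,\delta$. Outside $\omega_\e$ we have $\theta_\e=1+|s_\e|$. On $\omega_\e$ we have $\theta_\e\ge1/\e$, so that $h_L(\theta_\e)\to1$ uniformly for fixed $L$. Since $\Psi$ is Lipschitz and positively one-homogeneous, it follows that on all of $\R^n$
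\[
H_L(U_\e,\theta_\e)\le\Psi(\sigma_\e,\mu_\e)+C|s_\e|1_{\omega_\e}+(3\delta+o(1))\,\theta_\e+Mg_L(1+|s_\e|).
\]
As $|\omega_\e|\to0$, we have $s_\e1_{\omega_\e}\to0$ in $L^1$. Letting $\e\to0$ in Lemma \ref{lem:heat}, we find that at every point
\[
-Mg_L(C_T)\le P_T\gamma+3\delta C_T+MP_T\big[g_L(1+|s|)\big].
\]
Now $g_L(\theta)\le\theta$, and $g_L(\theta)\to0$ as $L\to\infty$. We let $L\to\infty$, using dominated convergence, and then $\delta\to0$. This gives $P_T\gamma\ge0$ for every $T>0$, and hence $\gamma\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The equation $-\dv\sigma=f$ follows from (L1). We pass to a sequence along which the lower limit is a limit, and may assume that it is finite. We may also assume that
\[
\e^{-1}W(\e\sigma_\e)\wsto\gamma,\qquad|(\sigma_\e,\mu_\e)|\wsto\nu .
\]
Write $W(z)=\sup_{j\in\mathbb N}(\ell_j:z+a_j)$, and note that $a_j\le0$. Fix $(\ell,a)\in\K$ and $\delta>0$, and put
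\[
\Psi_k(\tau,t)=\max_{j\le k}(\ell_j:\tau+a_jt)-\ell:\tau-at+\delta|(\tau,t)| .
\]
These functions are sublinear and increase with $k$.

For $\tau\in\Lambda$ and $t>0$ we have $\sup_j(\ell_j:\tau+a_jt)=tW(\tau/t)\ge\ell:\tau+at$. Since $a_j\le0$, letting $t\to0$ gives $\sup_j\ell_j:\tau\ge\ell:\tau$. Thus $\sup_k\Psi_k\ge\delta$ on the unit vectors of $\Lambda\times[0,\infty)$. By compactness, $\Psi_k\ge0$ on $\Lambda\times[0,\infty)$ for some $k$. Furthermore
\[
\Psi_k(\sigma_\e,\mu_\e)\le\e^{-1}W(\e\sigma_\e)-\ell:\sigma_\e-a\mu_\e+\delta|(\sigma_\e,\mu_\e)| .
\]
Proposition \ref{prop:barrier}, applied along a subsequence, gives $\gamma\ge\ell:\sigma+a\mu-\delta\nu$. Let $\delta\to0$. Then pass to densities with respect to $\gamma+\nu$, and take the supremum over a countable dense subset of $\K$. We obtain $\gamma(\Ob)\ge\E(\sigma,\mu)$.
\end{proof}

\section{Weight constraints and supports}\label{sec:weight}

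\subsection{Penalized weight}
\begin{proof}[Proof of Theorem \ref{thm:soft}]
We claim that
\begin{equation}\label{eq:rho}
\rho_W(\tau)=\min_{t\ge0}\big(t+\hW(\tau,t)\big).
\end{equation}
The minimum exists by lower semicontinuity, and ``$\le$'' is immediate from the definitions. The right-hand side is sublinear, and it is finite by \eqref{eq:span}. It is therefore the supremum of its linear minorants $\ell$. Each of these satisfies $\ell:z\le1+W(z)$ on $\Lambda$, that is, $(\ell,-1)\in\K$. This proves \eqref{eq:rho}. The smallest minimizer $t(\tau)$ is lower semicontinuous and positively one-homogeneous, and $t(\tau)\le C|\tau|$.

If $\G_\e(\sigma_\e)<\infty$ and $\mu_\e=\e^{-1}1_{\{\sigma_\e\ne0\}}$, then $\G_\e(\sigma_\e)=\|\mu_\e\|+\E_\e(\sigma_\e,\mu_\e)$. So compactness and the lower bound follow from Theorem \ref{thm:main}(i), (ii) and \eqref{eq:rho}. For the upper bound, apply Theorem \ref{thm:main}(iii) with $\mu=t(\mathrm d\sigma/\mathrm d|\sigma|)\,|\sigma|$.
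\end{proof}

\subsection{Reaction forces}
In this subsection $W$ has $p$-growth and $\Sigma^*\neq\emptyset$. We use two standard facts on capacity \cite[Chapter 2]{AH}. A compact set of zero $W^{1,q}$-capacity supports no nonzero element of $W^{-1,p}(\R^n)$. A compact set of positive capacity supports a probability measure that belongs to $W^{-1,p}(\R^n)$. By the first fact,
\begin{equation}\label{eq:remove}
g\in W^{-1,p}(\R^n),\quad\supp g\subset\Sigma\quad\Longrightarrow\quad\supp g\subset\Sigma^*.
\end{equation}

Let $\cN$ be the linear span of the measures $v\kappa$, where $v\in\R^{nm}$ and $\kappa\in W^{-1,p}(\R^n)$ is a probability measure whose support is a Lebesgue null subset of $\Sigma$. Every closed ball $B$ centered in $\Sigma^*$ contains the support of such a $\kappa$. If $|\Sigma\cap B|=0$, this is the second fact. Otherwise, take the normalized surface measure on a suitable hyperplane section of $\Sigma\cap B$. Since $\Omega$ is an extension domain, Korn's inequality and \eqref{eq:dual} show that every balanced element of $\cN$ has a lift in $L^p$.

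\begin{lemma}\label{lem:react}
Let $\zeta\in\M(\Ob;V)$ satisfy $\dv\zeta=0$ in $\R^n\setminus\Sigma^*$, and let $1_{\Sigma^*}\zeta$ be absolutely continuous. Then $\zeta$ is a limit in total variation of measures $\zeta'\in\M(\Ob;V)$ with $\dv\zeta'\in\cN$.
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,\Sigma^*)$ and $\eta>0$.

\emph{Step 1.} We find $\zeta''\in\M(\Ob;V)$ such that $g=\dv\zeta''$ is a measure and
\begin{equation}\label{eq:osgood}
\|\zeta-\zeta''\|<\eta,\qquad\int\varpi(d)\dd|g|<\eta .
\end{equation}
We treat the parts of $\zeta$ off and on $\Sigma^*$ separately.

For the first part we use the cut-off known as the Ahlfors mollifier. Since $\int_0^1\mathrm dt/\varpi(t)=\infty$, for each $\delta>0$ there is a smooth $\psi$ that vanishes near $0$, equals $1$ on $[\delta,\infty)$, and satisfies $0\le\psi'\le\delta/\varpi$. Let $\chi$ be the composition of $\psi$ with a regularized distance to $\Sigma^*$ \cite[Chapter VI]{Ste}. Then $\dv(\chi\zeta)=\zeta\nabla\chi$ and $\varpi(d)|\nabla\chi|\le C\delta$. Moreover $\chi\zeta\to\zeta-1_{\Sigma^*}\zeta$ in total variation as $\delta\to0$.

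The part $1_{\Sigma^*}\zeta$ is an $L^1$ limit of finite sums of fields $z1_A$. Here $A\subset\Sigma^*\cap\Omega$ is compact, and $z$ has a single nonzero component $\pm v\otimes v$. Let $A_\delta$ be the union of $A$ and all segments parallel to $v$ that have length at most $\delta$ and end points in $A$. Then $|A_\delta\setminus A|\to0$ as $\delta\to0$. Each line parallel to $v$ meets $A_\delta$ in at most $C/\delta$ intervals, and their end points lie in $A$. Hence $\dv(z1_{A_\delta})$ is a finite measure supported in $A$, where $\varpi(d)=0$. Adding the two approximations proves \eqref{eq:osgood}.

\emph{Step 2.} Split $\Ob$ into finitely many Borel sets $A_j$ of diameter at most $\delta$. Choose $\kappa_j$ as above, supported within distance $\delta$ of a point of $\Sigma^*$ that is nearest to some point of $A_j$. Put $g'=\sum_jg(A_j)\kappa_j\in\cN$. For small $\delta$,
\[
|\langle g-g',u\rangle|\le[u]\int\varpi(d+3\delta)\dd|g|\le2\eta\,[u].
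\]
As $g$ is balanced, the restriction of $g'$ to the rigid maps has norm at most $C\eta$. The restriction map from $\cN$ to the functionals on rigid maps has finite rank. We fix a linear right inverse on its range, independently of $\eta$. This gives $g''\in\cN$ such that $\|g''\|\le C\eta$ and $g'-g''$ is balanced.

By Lemma \ref{lem:lift}(iii), $|\langle g-g'+g'',u\rangle|\le C\eta\|e(u)\|_{C(\Ob)}$ for all smooth $u$. The Hahn--Banach theorem gives $r\in\M(\Ob;V)$ with $-\dv r=g-g'+g''$ and $\|r\|\le C\eta$. Take $\zeta'=\zeta''+r$.
\end{proof}

\begin{remark}\label{rem:unbalanced}
By \eqref{eq:remove} and the construction of the measures $\kappa$, a rigid map is annihilated by $\cN$ if and only if it vanishes on $\Sigma^*$. Let $f\in W^{-1,p}(\R^n;\R^{nm})$ be supported in a null subset of $\Ob$, and suppose that it annihilates these rigid maps. Then $f+g$ is balanced for some $g\in\cN$. The fixed load $f+g$ satisfies (L) and defines the same compliances as $f$. So Theorem \ref{thm:hard} applies to $f$.
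\end{remark}

\subsection{Prescribed weight}
\begin{proof}[Proof of Theorem \ref{thm:hard}]
\emph{Lower bound.} For $\Sigma=\emptyset$ this follows from Theorem \ref{thm:main}(i), (ii). Otherwise, let $\mu_\e\wsto\mu$, and let $\sigma_\e$ be admissible for $\cC_\e^\Sigma(\mu_\e)$ with bounded energy. By $p$-growth, $\sigma_\e$ is bounded in $L^1$, and we may assume $\sigma_\e\wsto\sigma$. Also $\sigma_\e,s_\e\in L^p$ for small $\e$. So \eqref{eq:remove} gives $\dv(\sigma_\e-s_\e)=0$ outside $\Sigma^*$, and therefore $-\dv\sigma=f$ outside $\Sigma^*$.

Let $\chi\in C_c^\infty(\R^n\setminus\Sigma^*;[0,1])$. The balanced measures $\dv(\chi(\sigma_\e-s_\e))=(\sigma_\e-s_\e)\nabla\chi$ converge weakly *. By Lemma \ref{lem:lift} they have lifts that converge in $L^1$. Thus the loads $-\dv(\chi\sigma_\e)$ satisfy (L1). Since $W(\chi z)\le W(z)$, Theorem \ref{thm:main}(ii) gives $\liminf\E_\e(\sigma_\e,\mu_\e)\ge\E(\chi\sigma,\mu)$. Let $\chi$ increase to the characteristic function of $\R^n\setminus\Sigma^*$. By Fatou's lemma the lower limit is at least $\E(\sigma-1_{\Sigma^*}\sigma,\mu)$, which is at least $\cC^{\Sigma^*}(\mu)$.

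\emph{Upper bound.} Let $-\dv\sigma=f$ outside $\Sigma^*$ and $\E(\sigma,\mu)<\infty$. We claim that there are perforated sets with
\begin{equation}\label{eq:rec}
\e^{-1}1_{\omega_\e}\wsto\mu,\qquad\limsup_{\e\to0}\cC_\e^\Sigma(\e^{-1}1_{\omega_\e})\le\E(\sigma,\mu).
\end{equation}
If $\Sigma^*=\emptyset$, this follows from Theorem \ref{thm:main}(iii). Otherwise we may assume $1_{\Sigma^*}\sigma=0$, since removing this part does not increase $\E$. Lemma \ref{lem:react}, applied to $\sigma-s$, gives $\sigma'$ with $\|\sigma'-\sigma\|<\eta$ and $-\dv\sigma'=f+g$, where $g\in\cN$ is balanced. By sublinearity and $\hW(\tau,|\tau|)\le C|\tau|$,
\[
\E(\sigma',\mu+|\sigma'-\sigma|)\le\E(\sigma,\mu)+C\eta .
\]
The loads $f_\e+g$ and $f+g$ satisfy (L), and they agree with $f_\e$ and $f$ outside $\Sigma$. Now Theorem \ref{thm:main}(iii) and a diagonal argument in $\eta$ give \eqref{eq:rec}.

\emph{Exact volume.} Let $\mu\ne0$. Choose a Borel set $A$ with $\mu(A)>0$ on which $\sigma$ has a bounded density with respect to $\mu$. Put $\mu'=\mu-\eta1_A\mu$. Since $\hW$ is continuous on $V\times(0,\infty)$, we have $\E(\sigma,\mu')\to\E(\sigma,\mu)$ as $\eta\to0$.

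Apply \eqref{eq:rec} to $(\sigma,\mu')$. For small $\e$ the resulting sets have volume less than $\e\|\mu\|$. We shrink their holes until the volume equals $\e\|\mu\|$. This does not increase the compliance, and it changes $\e^{-1}1_{\omega_\e}$ by at most $\eta\|\mu\|+o(1)$ in total variation. A diagonal argument in $\eta$ and in the choice of $\sigma$ gives the required sequence. If $\cC^{\Sigma^*}(\mu)=\infty$, we take the sets that this construction gives for $\mu$ with zero loads and $\sigma=0$.
\end{proof}

\section{The condition on the loads}\label{sec:loads}

We use a Lipschitz truncation in the manner of \cite{AF}, adapted to the symmetric gradient as in \cite{BC}. The appendix contains a proof of the form that we need. Let $\mathsf M$ be the centered maximal operator, applied to functions on $\Omega$ extended by zero.

\begin{lemma}\label{lem:trunc}
Let $u$ be smooth, let $\lambda>0$, and put $B=\{x\in\Omega:\mathsf M|e(u)|(x)>\lambda\}$. There is a locally Lipschitz map $v$ on $\R^n$ with $|e(v)|\le C\lambda$ a.e.\ in $\Omega$ and $e(v)=e(u)$ a.e.\ in $\Omega\setminus B$. The constant depends only on $\Omega$ and $m$.
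\end{lemma}

If $s_1,s_2$ are two lifts of the same load and $v$ is locally Lipschitz, then $\int(s_1-s_2):e(v)\dd x=0$, by mollification of $v$. The next lemma is a statement of $K$-closedness, in the spirit of \cite{Bg}.

\begin{lemma}\label{lem:simul}
If $\|g\|_{(1)}<a$ and $\|g\|_{(p)}<b$, then $g$ has a lift $r$ with $\|r\|_1\le Ca$ and $\|r\|_p\le Cb$.
\end{lemma}

\begin{proof}
Let $r_1,r_p$ be lifts with $\|r_1\|_1<a$ and $\|r_p\|_p<b$. On $L^q(\Omega;V)$ consider the norm
\[
N(E)=\inf\{a\|E_1\|_\infty+b\|E_2\|_q:E=E_1+E_2\}.
\]
Let $u$ be smooth and $e(u)=E_1+E_2$ in $\Omega$. Apply Lemma \ref{lem:trunc} with any $\lambda>2\|E_1\|_\infty$. Then $B\subset\{\mathsf M|E_2|>\lambda/2\}$, so $\lambda|B|^{1/q}\le C\|E_2\|_q$. Hence $\|e(u-v)\|_{L^q(\Omega)}\le C\|E_2\|_q$, and
\[
\langle g,u\rangle=\int r_1:e(v)\dd x+\int r_p:e(u-v)\dd x\le C(a\lambda+b\|E_2\|_q).
\]
Thus $\langle g,u\rangle\le CN(e(u))$. The Hahn--Banach theorem gives a lift $r\in L^p$ with $\int r:E\dd x\le CN(E)$ for all $E$. This implies both bounds.
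\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loads}]
(a)$\Rightarrow$(b). Truncating a lift $s$ of $f$ at a slowly growing level, we obtain $s'_\e\to s$ in $L^1$ with $\e^{1/q}\|s_\e'\|_p\to0$. The loads $g_\e=f_\e+\dv s'_\e$ satisfy $\|g_\e\|_{(1)}\to0$ and $\e^{1/q}\|g_\e\|_{(p)}\to0$. Add to $s'_\e$ the lift of $g_\e$ given by Lemma \ref{lem:simul}. We obtain lifts $s_\e\to s$ of $f_\e$ with $\e^{1/q}\|s_\e\|_p\to0$. Since $\Phi(t)\le Ct^p$, this gives (L2).

(b)$\Rightarrow$(c) is Theorem \ref{thm:soft}. (c)$\Rightarrow$(d) holds because $\|\sigma\|\le C\G_\e(\sigma)$, by $p$-growth.

(d)$\Rightarrow$(a). Choose lifts $s_\e\to s$ in $L^1$, and stresses $\sigma_\e$ with $\G_\e(\sigma_\e)\to\min\G<\infty$. Then $\|\sigma_\e\|_p\le C\e^{-1/q}$. We first show that
\begin{equation}\label{eq:noconc}
|B_\e|=o(\e)\quad\Longrightarrow\quad\e^{1/q}\|\sigma_\e\|_{L^p(B_\e)}\to0 .
\end{equation}
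By H\"older's inequality, $\sigma_\e1_{B_\e}\to0$ in $L^1$. So the loads carried by $\sigma_\e1_{\Omega\setminus B_\e}$ have the lifts $s_\e-\sigma_\e1_{B_\e}\to s$, and satisfy (L1). By Theorem \ref{thm:main}(ii) and \eqref{eq:rho}, the set $\Omega\setminus B_\e$ contributes at least $\min\G-o(1)$ to $\G_\e(\sigma_\e)$. Hence $\e^{-1}\int_{B_\e}W(\e\sigma_\e)\dd x\to0$, and \eqref{eq:noconc} follows from $p$-growth.

By \eqref{eq:dual} it suffices to prove that $\langle f_\e,u_\e\rangle\to0$ whenever $u_\e$ is smooth and $\|e(u_\e)\|_{L^q(\Omega)}\le\e^{1/q}$. Let $A_\e=\{|s_\e|>\e^{-1/2}\}$. By equiintegrability there are $\lambda_\e\to\infty$ with $\lambda_\e\int_{A_\e}|s_\e|\dd x\to0$. Let $v_\e$ and $B_\e$ be given by Lemma \ref{lem:trunc} for $u_\e$ and $\lambda_\e$. Then $|B_\e|\le C\e\lambda_\e^{-q}=o(\e)$ and $\|e(v_\e)\|_{L^q(\Omega)}\le C\e^{1/q}$. Therefore
\begin{align*}
|\langle f_\e,u_\e\rangle|&=\Big|\int_\Omega s_\e:e(v_\e)\dd x+\int_{B_\e}\sigma_\e:e(u_\e-v_\e)\dd x\Big|\\
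&\le C\lambda_\e\int_{A_\e}|s_\e|\dd x+C\e^{1/q}\|s_\e\|_{L^p(\Omega\setminus A_\e)}+C\e^{1/q}\|\sigma_\e\|_{L^p(B_\e)} .
\end{align*}
The first term tends to zero. The second is at most $C\e^{1/(2q)}\|s_\e\|_1^{1/p}$. The third tends to zero by \eqref{eq:noconc}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:korn}}

We may assume $m=1$. Since $\partial D$ is Lipschitz, there is $\varrho_0>0$ with the following property. For $\varrho\le\varrho_0$ there is a ball $B'\subset D\cap B_{C\varrho}(x)$ of radius $\varrho$ such that all segments from $\overline D\cap B_\varrho(x)$ to $B'$ lie in $\overline D$. Indeed, take $B'=B_\varrho(x)$ if this ball lies in $D$. Otherwise shift it by a large multiple of $\varrho$ in the inward direction of a chart.

Let $\psi\in C_c^\infty(B')$ satisfy $\int\psi=1$, $|\psi|\le C\varrho^{-n}$ and $|\nabla\psi|\le C\varrho^{-n-1}$. Define an affine map $A$ by
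\[
A_i(y)=\int\partial_i\psi(y')\,u(y')\cdot(y-y')\dd y'.
\]
Integration by parts gives $e(A)=-\int\psi\,e(u)$ and $\int\partial_i\psi(y')(y-y')_j\dd y'=\delta_{ij}$. Hence
\begin{align*}
u_i(y)-A_i(y)&=\int\partial_i\psi(y')\,(u(y)-u(y'))\cdot(y-y')\dd y'\\
&=\int\partial_i\psi(y')\int_0^1e(u)(y+t(y'-y)):(y-y')\otimes(y-y')\dd t\dd y'.
\end{align*}
Let $y\in\overline D\cap B_\varrho(x)$ and substitute $y''=y+t(y'-y)$. Only $t\ge|y''-y|/(C\varrho)$ contributes, and the integral of $t^{-n}$ over this range is at most $C\varrho^{n-1}|y''-y|^{1-n}$. This proves the inequality with $A$ in place of $R$. Replacing $A$ by the rigid map $R(y)=A(y)-e(A)(y-x)$ costs at most $C\varrho^{1-n}\int_{B'}|e(u)|$, which obeys the same bound.

For $\varrho>\varrho_0$, cover $\overline D$ by finitely many balls of radius $\varrho_0$ centered in $\overline D$. If two of them overlap in $D$, integration over the overlap shows that their rigid maps differ by at most $C\|e(u)\|_{L^1(D)}$ on $D$. Since $D$ is connected, one rigid map serves for all of them. We enlarge $C$ so that $C\varrho_0>\diam D$. Finally, the inequality itself is invariant under translations and dilations. \qed

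\section{Proof of Lemma \ref{lem:trunc}}

The set $G=\{x\in\Ob:\mathsf M|e(u)|(x)\le\lambda\}$ is closed. If it is empty, take $v=0$. Otherwise let $B_i$ be a Whitney cover of $\R^n\setminus G$ by balls of radii $\varrho_i$ comparable to $\dist(B_i,G)$. Let $\phi_i$ be a subordinate partition of unity with $|\nabla\phi_i|\le C/\varrho_i$. Let $I$ be the set of those $i$ for which $B_i$ meets $\Omega$. For $i\in I$, the set $\Omega\cap2B_i$ contains a ball of radius $c\varrho_i$.

For $i\in I$ choose $x_i\in G$ and a ball $\widetilde B_i=B_{C\varrho_i}(x_i)$ that contains $2B_j$ whenever $B_j$ meets $B_i$. Integrating the inequality of Lemma \ref{lem:korn} and using $x_i\in G$, we find a rigid $R_i$ with
\[
\int_{\Omega\cap\widetilde B_i}|u-R_i|\dd x\le C\lambda\varrho_i^{n+1}.
\]
All norms on the affine maps are equivalent. Hence $|R_i-R_j|\le C\lambda\varrho_j$ on $B_j$ whenever $i,j\in I$ and $B_i$ meets $B_j$. For the same reason $|R_i-u|\le C_u\varrho_i$ and $|\nabla R_i|\le C_u$ on $B_i$, where $C_u$ depends on $\lambda$ and on a local Lipschitz constant of $u$.

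Put $v=u+\sum_{i\in I}\phi_i(R_i-u)$. The sum has bounded gradient outside $G$ and is bounded by $CC_u\dist(\cdot,G)$. So $v$ is locally Lipschitz. Almost everywhere on $G\cap\Omega$ we have $e(v)=e(u)$ and $|e(u)|\le\lambda$. On $B_j\cap\Omega$ we have $v=R_j+\sum_i\phi_i(R_i-R_j)$, and therefore
\[
|e(v)|\le\sum_i|\nabla\phi_i|\,|R_i-R_j|\le C\lambda.
\]
This proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, An approximation lemma for $W^{1,p}$ functions, in \emph{Material instabilities in continuum mechanics}, Oxford Univ. Press, 1988, 1--5.

\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.

\bibitem{All} G.~Allaire, \emph{Shape optimization by the homogenization method}, Springer, 2002.

\bibitem{AK} G.~Allaire and R.~V. Kohn, Optimal design for minimum weight and compliance in plane stress using extremal microstructures, \emph{European J. Mech. A Solids} 12 (1993), 839--878.

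\bibitem{AIR} D.~Andreakis, F.~Iurlano and F.~Rindler, Shape optimization of light structures with general Hooke's laws, arXiv:2609.08732 (2026).

\bibitem{ANV} A.~Arroyo-Rabasa, F.~Nobili and I.~Y. Violo, Divergence-free concentrations come from vanishing sequences, arXiv:2609.24767 (2026).

\bibitem{Bab} J.-F. Babadjian, Traces of functions of bounded deformation, \emph{Indiana Univ. Math. J.} 64 (2015), 1271--1290.

\bibitem{BIR} J.-F. Babadjian, F.~Iurlano and F.~Rindler, Shape optimization of light structures and the vanishing mass conjecture, \emph{Duke Math. J.} 172 (2023), 43--103.

\bibitem{Bou} G.~Bouchitt\'e, Optimization of light structures: the vanishing mass conjecture, in \emph{Homogenization, 2001 (Naples)}, Gakk\=otosho, 2003; arXiv:2001.02022.

\bibitem{BK} B.~Bourdin and R.~V. Kohn, Optimization of structural topology in the high-porosity regime, \emph{J. Mech. Phys. Solids} 56 (2008), 1043--1064.

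\bibitem{Bg} J.~Bourgain, Some consequences of Pisier's approach to interpolation, \emph{Israel J. Math.} 77 (1992), 165--185.

\bibitem{BC} D.~Breit and A.~Cianchi, Symmetric gradient Sobolev spaces endowed with rearrangement-invariant norms, \emph{Adv. Math.} 391 (2021); arXiv:2005.06359.

\bibitem{GR} L.~Gennaioli and F.~Rindler, Concentration phenomena and the Vanishing Mass Conjecture, arXiv:2608.20899 (2026).

\bibitem{KS} R.~V. Kohn and G.~Strang, Optimal design and relaxation of variational problems I--III, \emph{Comm. Pure Appl. Math.} 39 (1986), 113--137, 139--182, 353--377.

\bibitem{Mic} A.~G.~M. Michell, The limits of economy of material in frame-structures, \emph{Philos. Mag.} 8 (1904), 589--597.

\bibitem{O17} H.~Olbermann, Michell trusses in two dimensions as a $\Gamma$-limit of optimal design problems in linear elasticity, \emph{Calc. Var. Partial Differential Equations} 56 (2017); arXiv:1703.05989.

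\bibitem{O22} H.~Olbermann, Michell truss type theories as a $\Gamma$-limit of optimal design in linear elasticity, \emph{Adv. Calc. Var.} 15 (2022); arXiv:1909.05791.

\bibitem{Res} Yu.~G. Reshetnyak, Estimates for certain differential operators with finite-dimensional kernel, \emph{Siberian Math. J.} 11 (1970), 315--326.

\bibitem{Ste} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
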